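\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cost}{\mathsf{cost}}

\title{A Short Proof of the Batching Bounds for DNA Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A DNA synthesizer prints a batch of strands in as many cycles as there are bases in a common supersequence of the batch. Makarychev, R\'acz, Rashtchian, and Yekhanin bounded the total cost of printing $M$ random strands of length $n$ in $k$ equal batches. For slowly growing $k\geq 3$, they showed that unconstrained strands cost $2.5nk+\Theta(\sqrt{n\log M})$, while strands without homopolymers cost less than their leading term $2nk$.

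We give short proofs of their upper and lower bounds. The difficult step is to show that a bias towards repeated bases raises the cost under every reference strand. We derive this from one observation: from any point of any reference strand, the eight strings $A$, $C$, $G$, $T$, $AA$, $CC$, $GG$, $TT$ finish printing at eight different times.
\end{abstract}

\section{Introduction}

Writing a file to DNA means synthesizing a large pool of short strands over the alphabet $\Sigma=\{A,C,G,T\}$. An array-based synthesizer reads a \emph{reference strand}, one base per cycle, and may append the current base to any of the strands under construction. The strands it can produce are therefore the subsequences of the reference strand. A large pool has to be split into batches, and one can try to save cycles by choosing the split well.

Makarychev, R\'acz, Rashtchian, and Yekhanin~\cite{MRRY} gave nearly matching bounds on how much can be saved for a random pool. Most of their work goes into the lower bound. The purpose of this paper is to prove that bound more simply. We also include short proofs of their upper bounds.

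\subsection{Problem statement}

The pool $\cS$ consists of $M$ independent strands, counted with multiplicity, each uniform on one of the following two sets.
\begin{enumerate}
\item \emph{Unconstrained strands:} all of $\Sigma^n$.
\item \emph{Strands without homopolymers:} the strings in $\Sigma^n$ in which adjacent bases always differ.
\end{enumerate}
For a batch $\cB$ of strands, $\cost(\cB)$ is the least length of a string that has every strand of $\cB$ as a subsequence. Given a divisor $k$ of $M$, the task is to split $\cS$ into batches $\cB_1,\dots,\cB_k$ of size $M/k$ with small total cost. All logarithms are natural.

\subsection{Main results for multiple batches}

Both theorems below are due to~\cite{MRRY}. We state them with the explicit constants that our proofs give.

\begin{theorem}[Upper bounds]\label{thm:ub}
Suppose that $3\leq k\leq\frac14\sqrt{M/\log M}$. In each case below, an efficiently computable partition into $k$ equal batches satisfies the stated bound with probability at least $1-1/M$.
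\begin{enumerate}
\item \textbf{\emph{(Strands without homopolymers)}} If $n$ is at least an absolute constant $n_0$, then
\[
\sum_{i=1}^k\cost(\cB_i)\leq 2nk-\tfrac1{100}\,k\sqrt n .
\]
\item \textbf{\emph{(Unconstrained strands)}}
\[
\sum_{i=1}^k\cost(\cB_i)\leq 2.5nk+12\sqrt{n\log M}.
\]
\end{enumerate}
\end{theorem}

The condition $n\geq n_0$ expresses the standing assumption of~\cite{MRRY} that $n$ grows. It cannot be dropped: for $n=1$, $k=3$, and large $M$, with high probability every possible batch contains two different bases, so the total cost is at least $2nk$.

The next theorem is our main subject.

\begin{theorem}[Lower bounds]\label{thm:lb}
There is an absolute constant $c$ with the following property. Suppose that $M\geq 10n^2\log n$ and $1\leq k\leq\frac1{10}\sqrt{\log M/\log\log M}$. In each case below, with probability at least $1-c/M$, all partitions of $\cS$ into $k$ equal batches satisfy the stated bound.
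\begin{enumerate}
\item \textbf{\emph{(Strands without homopolymers)}}
\[
\sum_{i=1}^k\cost(\cB_i)\geq 2nk-2k\sqrt{n\log k}.
\]
\item \textbf{\emph{(Unconstrained strands)}} If $M\leq e^n$, then
\[
\sum_{i=1}^k\cost(\cB_i)\geq 2.5nk+\tfrac1{10}\sqrt{n\log M}.
\]
\end{enumerate}
\end{theorem}

Our proof of Theorem~\ref{thm:lb} uses only the inequalities of Hoeffding, Chebyshev, and Cauchy--Schwarz. It reaches the constant $\frac1{10}$ in the range of $k$ directly. In the arXiv version of~\cite{MRRY}, part~(2) is deduced from a theorem that has an unspecified small constant in this place.

\subsection{Related work}

The only earlier proof of Theorem~\ref{thm:lb} that we know is in~\cite{MRRY}, and we keep its plan. One bounds the cost of every batch by stochastic domination and a union bound over reference strands. One then finds a single expensive batch by looking at strands with unusually many repeated bases. Our contribution is to the second step. In~\cite{MRRY} it requires a case analysis of twelve-base windows of the reference strand, a submartingale of truncated costs, a coupling of two random pools built from a truncated likelihood ratio, and uniform estimates for empirical quantiles. We replace these with Lemma~\ref{lem:rank} and two second moment computations.

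For the upper bounds, the algorithm, the use of the reversed reference strand, and the joint treatment of two adjacent batches all come from~\cite{MRRY}. We only shorten the analysis. The telescoping in Section~\ref{sec:ub2} is the idea behind linear grouping in bin packing~\cite{FL}, and changing measure by Cauchy--Schwarz is a standard form of the second moment method.

The single batch problem goes back at least to Jiang and Li~\cite{JL}. Elishco and Huleihel~\cite{EH} studied its leading term under general limits on the length of homopolymers. The domination used for Lemma~\ref{lem:all} is closely related to the classical fact that periodic strings have the most distinct subsequences~\cite{HR,FHS}.

\subsection{Organization}

Section~\ref{sec:overview} outlines the arguments, and Section~\ref{sec:rank} proves the observation behind the lower bounds. Theorem~\ref{thm:ub} is proved in Section~\ref{sec:ub}. Theorem~\ref{thm:lb} is proved in Section~\ref{sec:lb}, which does not depend on Section~\ref{sec:ub}.

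\section{Proof Overview}\label{sec:overview}

We extend every finite reference strand by the infinite periodic string $(ACGT)^*$. For a finite string $w$, let $\cost_R(w)$ be the length of the shortest prefix of the extended strand $R$ that has $w$ as a subsequence. Thus $w$ is a subsequence of $R\in\Sigma^m$ if and only if $\cost_R(w)\leq m$.

\subsection{Upper bounds for multiple batches}

We sort the pool by cost under $(ACGT)^*$ and cut the list into $k$ equal pieces. Without homopolymers, the strands late in the list are cheap under $(TGCA)^*$, so we switch to that reference strand once the cost passes $2n$. For unconstrained strands, the largest cost in a batch exceeds the average by at most the range of costs in the batch, and these ranges telescope.

\subsection{Lower bounds for multiple batches}

The main task is to show that any $k$ short reference strands miss many unconstrained strands. For this we want one distribution, not far from uniform, that is expensive for every reference strand. Favoring repeats works for $(ACGT)^*$, where a repeat costs four cycles. The difficulty is that in other reference strands a repeat can cost just one.

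We avoid asking what a repeat costs. Instead we put the four single bases and the four doubled bases into one menu. Its eight items finish at different times, so a uniform item costs at least $4.5$ cycles on average. It contains $1.5$ bases on average, and at the usual rate of $2.5$ cycles per base these would cost only $3.75$. Each use of this menu therefore gains $3/4$ of a cycle, whatever the reference strand is.

\section{Ranks}\label{sec:rank}

A \emph{run} is a string $a^j$ consisting of $j\geq1$ copies of a base $a$. A \emph{menu} is a finite set of runs.

\begin{lemma}\label{lem:rank}
Fix a reference strand $R$, a possibly empty string $w$, and a menu of $r$ runs. The items of the menu can be given the ranks $1,\dots,r$, one each, so that every item $u$ satisfies
\[
\cost_R(wu)\geq\cost_R(w)+\operatorname{rank}(u).
\]
\end{lemma}

\begin{proof}
The number $\cost_R(wa^j)$ is the position of the $j$th occurrence of $a$ in $R$ after position $\cost_R(w)$. This position determines both $a$ and $j$. Hence the $r$ numbers $\cost_R(wu)$ are distinct integers greater than $\cost_R(w)$. Rank the items in increasing order of these numbers.
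\end{proof}

\begin{example}
If $w$ is empty and $R$ begins with $AACGTCGT$, then the items $A$, $AA$, $C$, $G$, $T$, $CC$, $GG$, $TT$ have ranks $1,\dots,8$, in this order.
\end{example}

We will build a strand $S$ from left to right by repeatedly selecting a menu and appending a uniformly random item from it. For any fixed $R$, the lemma gives two facts.
\begin{enumerate}
\item[(R1)] $\cost_R(S)$ is at least the sum of the ranks of the appended items.
\item[(R2)] Given all earlier choices and the current menu, of size $r$, the rank of the next item is uniform on $\{1,\dots,r\}$.
\end{enumerate}

\section{Upper Bounds for Multiple Batches}\label{sec:ub}

Let $X(S)$ be the cost of $S$ under $(ACGT)^*$. Sort $\cS$ in nondecreasing order of $X$, and let $\cB_1,\dots,\cB_k$ be the consecutive groups of $M/k$ strands. Write $a_i$ and $b_i$ for the least and greatest values of $X$ on $\cB_i$. Then $\cost(\cB_i)\leq b_i$, and $b_i\leq a_{i+1}$ for $i<k$.

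Identify $A,C,G,T$ with $1,2,3,4$. The first base of $S$ takes $S_1$ cycles, and each later base takes $S_i-S_{i-1}$ cycles, reduced modulo $4$ to $\{1,2,3,4\}$. For a random strand these $n$ increments are independent. In the unconstrained case they are uniform on $\{1,2,3,4\}$. Without homopolymers, all but the first are uniform on $\{1,2,3\}$.

\subsection{Batching for strands without homopolymers}

\begin{proof}[Proof of Theorem~\ref{thm:ub}(1)]
Passing to the reference strand $(TGCA)^*$ changes the first increment $x$ to $5-x$ and each later increment $x$ to $4-x$. The cost of $S$ becomes $4n+1-X(S)$, so we also have $\cost(\cB_i)\leq 4n+1-a_i$.

By the central limit theorem, $(X-2n)/\sqrt n$ converges in distribution to a centered Gaussian of variance $2/3$, whose density is everywhere below $1/2$. So for $n\geq n_0$, each of the events
\[
X\leq 2n-\sqrt n/10\qquad\text{and}\qquad X>2n
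\]
has probability at least $5/12$. By Hoeffding's inequality (Theorem~\ref{thm:hoeffding}), each of them holds for more than $M/3$ strands of the pool, except with total probability at most $2e^{-M/72}$. This is at most $1/M$, because the hypothesis on $k$ gives $M\geq144\log M$.

Assume that both counts exceed $M/3$, and let $\ell$ be the first index with $b_\ell>2n$. Since $k\geq3$, we have $\lfloor k/3\rfloor<\ell<k$. Batches $\ell$ and $\ell+1$ together cost at most $b_\ell+4n+1-a_{\ell+1}\leq4n+1$. Every other batch costs at most $2n$, since $b_i\leq2n$ for $i<\ell$ and $a_i\geq2n+1$ for $i>\ell$. The first $\lfloor k/3\rfloor\geq k/5$ batches each save a further $\sqrt n/10$. The total is at most $2nk+1-k\sqrt n/50$, which gives the claim if $n_0\geq10^4$.
\end{proof}

\subsection{Batching for unconstrained strands}\label{sec:ub2}

\begin{proof}[Proof of Theorem~\ref{thm:ub}(2)]
The value $b_i$ exceeds the average of $X$ on $\cB_i$ by at most $b_i-a_i$, and $\sum_i(b_i-a_i)\leq b_k-a_1$. Therefore
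\begin{equation}\label{eq:telescope}
\sum_{i=1}^k\cost(\cB_i)\leq\frac kM\sum_{S\in\cS}X(S)+b_k-a_1 .
\end{equation}
Put $\lambda:=4\sqrt{n\log M}$. Apply Hoeffding's inequality to the $n$ increments of each strand, and to all $nM$ increments together. Except with probability at most $(2M+1)M^{-3}\leq1/M$, every strand in the pool has $|X(S)-2.5n|\leq\lambda$, and $\sum_S X(S)\leq2.5nM+\lambda\sqrt M$. Since $k\leq\sqrt M$, the right side of~\eqref{eq:telescope} is then at most $2.5nk+3\lambda$.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

We deduce Theorem~\ref{thm:lb} from two lemmas, which are proved in the subsections below. The first says that no batch is very cheap, and the second says that some batch is expensive.

\begin{lemma}\label{lem:all}
Let $r=3$ for strands without homopolymers and $r=4$ for unconstrained strands. Except with probability at most $32^n\exp(-M/(2k^2))$, every batch of $M/k$ strands from $\cS$ costs at least
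\[
t:=\tfrac{r+1}2\,n-(r-1)\sqrt{n\log k}.
\]
\end{lemma}

\begin{lemma}\label{lem:one}
Let the strands be unconstrained, and let $\eps\in(0,1]$ satisfy $\eps^2n\geq10^5k$. Except with probability at most
\[
64^{nk}\exp\Big(-\tfrac14Me^{-3\eps^2n/8}\Big),
\]
every partition of $\cS$ into $k$ batches has a batch that costs more than $(2.5+\eps/3)n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
The statement is vacuous for $M\leq c$, so we may assume that $M$ exceeds a large absolute constant. The hypotheses then give $n\leq\sqrt M$ and $k\leq\sqrt{\log M}$. Hence Lemma~\ref{lem:all} fails with probability at most $\exp(4\sqrt M-M/(2\log M))\leq1/M$. Summing its bound over the $k$ batches proves part~(1).

For part~(2), take $\eps:=\sqrt{(\log M)/n}$. Then $\eps\leq1$ because $M\leq e^n$, and $\eps^2n=\log M\geq10^5k$ because $M$ is large. Lemma~\ref{lem:one} fails with probability at most $\exp(5\sqrt{M\log M}-M^{5/8}/4)\leq1/M$. Use it for the most expensive batch, and use Lemma~\ref{lem:all} for the others. With probability at least $1-2/M$, every partition satisfies
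\[
\sum_{i=1}^k\cost(\cB_i)\geq2.5nk+\tfrac13\sqrt{n\log M}-3k\sqrt{n\log k}.
\]
Since $\log k\leq\frac12\log\log M$, the hypothesis on $k$ gives $k^2\log k\leq(\log M)/200$. The claim follows from $\frac13-\frac3{\sqrt{200}}>\frac1{10}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:all}}

\begin{proof}
An unconstrained strand is built by $n$ uniform choices from the menu $\Sigma$. A strand without homopolymers is built by choosing $S_i$ uniformly from the menu $\Sigma\setminus\{S_{i-1}\}$, where $S_0$ is an auxiliary uniform base that is not printed. Fix $R$. In both cases (R1) and (R2) give $\cost_R(S)\geq Z$, where $Z$ is a sum of $n$ independent variables uniform on $\{1,\dots,r\}$.

We have $\p\{Z<t\}\leq1/(2k)$. For $k=1$ this holds because $Z$ is symmetric about $t$. For $k\geq2$, Hoeffding's inequality bounds the probability by $1/k^2$.

We may assume $t>0$. Let $m\leq2.5n$ be the largest integer less than $t$. A fixed $R\in\Sigma^m$ has a random strand as a subsequence with probability at most $1/(2k)$. By Hoeffding's inequality again, it has $M/k$ or more strands of $\cS$ as subsequences with probability at most $\exp(-M/(2k^2))$. A batch of cost less than $t$ has, after padding, a common supersequence in $\Sigma^m$. A union bound over these $4^m\leq32^n$ strings finishes the proof.
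\end{proof}

\subsection{Proof of Lemma~\ref{lem:one}}

\begin{proof}
Let $m:=\lfloor(2.5+\eps/3)n\rfloor$. Define a distribution $D$ on $\Sigma^n$ by concatenating $\lfloor n/2\rfloor$ independent pairs of bases, followed by one uniform base if $n$ is odd. Each pair is generated as follows.
\begin{enumerate}
\item With probability $\eps$ select the menu $\{A,C,G,T,AA,CC,GG,TT\}$, and otherwise select the menu $\Sigma$. Append a uniform item from the selected menu.
\item If that item is a single base, complete the pair with a uniform item from the menu $\Sigma$.
\end{enumerate}
Note that $D$ does not depend on any reference strand.

\medskip\noindent\textbf{The distribution $D$ is expensive for every reference strand.}
Fix $R\in\Sigma^m$. Define the \emph{score} of a pair to be the sum of the ranks of its one or two items, and let $W$ be the sum of all scores. By (R1), $\cost_R(S)\geq W$. Step~2 takes place with probability $1-\eps/2$. So by (R2), given all choices made for earlier pairs, the expected score of the next pair is exactly
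\[
4.5\,\eps+2.5\,(1-\eps)+2.5\,(1-\eps/2)=5+\tfrac34\eps .
\]
This value does not depend on the past, so the scores are uncorrelated. Each lies in $[0,12]$, and therefore $\operatorname{Var}(W)\leq72n$. Since $\eps n\geq10^5$, we also have
\[
\E W-m\geq\big(2.5+\tfrac38\eps\big)(n-1)-\big(2.5+\tfrac13\eps\big)n\geq\frac{\eps n}{24}-3\geq\frac{\eps n}{25}.
\]
Chebyshev's inequality now gives
\begin{equation}\label{eq:expensive}
\p_{S\sim D}\{\cost_R(S)\leq m\}\leq\p\{W\leq m\}\leq\frac{72\cdot25^2}{\eps^2n}\leq\frac1{2k}.
\end{equation}

\medskip\noindent\textbf{Any $k$ reference strands miss many strands.}
Fix $R_1,\dots,R_k\in\Sigma^m$, and let $\cE\subseteq\Sigma^n$ be the set of strands that are subsequences of none of them. By~\eqref{eq:expensive}, $D(\cE)\geq1/2$.

Under $D$, a pair is a uniform doubled base with probability $\eps/2$, and is uniform on $\Sigma^2$ otherwise. The squares of its sixteen probabilities therefore add up to
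\[
4\Big(\frac{1+3\eps/2}{16}\Big)^2+12\Big(\frac{1-\eps/2}{16}\Big)^2=\frac{1+3\eps^2/4}{16}.
\]
By the Cauchy--Schwarz inequality and the independence of the pairs,
\[
\frac14\leq D(\cE)^2\leq|\cE|\sum_{S\in\Sigma^n}D(S)^2=\frac{|\cE|}{4^n}\Big(1+\tfrac34\eps^2\Big)^{\lfloor n/2\rfloor}\leq\frac{|\cE|}{4^n}\,e^{3\eps^2n/8}.
\]
Thus a uniform strand lies in $\cE$ with probability at least $p:=\frac14e^{-3\eps^2n/8}$, and the pool avoids $\cE$ with probability at most $e^{-pM}$.

\medskip\noindent\textbf{Union bound.}
If $\cS$ can be split into $k$ batches of cost at most $m$ each, then it avoids $\cE$ for some choice of $R_1,\dots,R_k\in\Sigma^m$. Since $m\leq3n$, there are at most $64^{nk}$ choices. The probability that such a split exists is therefore at most $64^{nk}e^{-pM}$.
\end{proof}

\appendix
\section{Standard tail bounds}

Chebyshev's inequality is used in the form $\p\{W\leq\E W-s\}\leq\operatorname{Var}(W)/s^2$ for $s>0$. The only other tail bound we need is the following.

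\begin{theorem}[Hoeffding~\cite{H}]\label{thm:hoeffding}
Let $Z$ be a sum of $N$ independent random variables, each confined to an interval of length $d$. For every $s>0$, both $\p\{Z\geq\E Z+s\}$ and $\p\{Z\leq\E Z-s\}$ are at most $\exp\big(-2s^2/(Nd^2)\big)$.
\end{theorem}

\end{document}
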